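\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\title{Singular momentum map reduction for nonholonomic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarkth}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\nh}{\mathrm{nh}}
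\newcommand{\red}{\mathrm{red}}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}
\maketitle

\begin{abstract}
Momentum map reduction of nonholonomic systems is known for free actions admitting a maximal set of invariant horizontal gauge momenta \cite{BGTZ,BMT}. We prove it for all proper actions, with no hypothesis replacing freeness. The required gauge transformation exists smoothly across the singular orbits, and the reduced spaces are stratified by almost symplectic manifolds, which are the leaves of the reduced bracket. We also treat momenta that are not invariant, and give a necessary and sufficient algebraic condition for the gauge transformation to exist when the isotropy algebras are abelian. An example shows that this condition is no longer sufficient for nonabelian isotropy.
\end{abstract}

\section{Introduction}

Symplectic reduction requires neither a free action nor invariant momenta. For a proper Hamiltonian action with equivariant momentum map $J$, each quotient $J^{-1}(\mu)/G_\mu$ is stratified by symplectic manifolds, and invariant Hamiltonians induce Hamiltonian flows on the strata \cite{SL,BL}. This paper studies how much of that statement holds for nonholonomic systems.

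A nonholonomic system is described by an almost Poisson bracket on a submanifold $\M\subset T^*Q$. The role of the components of the momentum map is played by \emph{horizontal gauge momenta} \cite{BGM}. These are first integrals $J_\zeta$ generated by sections $\zeta$ of a bundle $\g_S\subset Q\times\g$, where $\g$ is the Lie algebra of the symmetry group $G$. Balseiro, Garcia, Tori and Zuccalli \cite{BGTZ} proved that their common level sets reduce to almost symplectic manifolds carrying the dynamics. Their theorem uses the dimension assumption and the existence of $k=\mathrm{rank}(\g_S)$ independent horizontal gauge momenta, both of which are necessary in their setting (Remark~\ref{R:necessary}). It has three further hypotheses: a vertical symmetry condition, the freeness of the action, and the $G$-invariance of the momenta. Balseiro and Machado Tereza \cite{BMT} removed the first. Our goal is to remove the second and to determine when the third can be removed.

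The reduction depends on a \emph{dynamical gauge transformation} \cite{BGN}. This is a 2-form $B$ that modifies the bracket without changing the dynamics, chosen so that each $\zeta_\M$ becomes the hamiltonian vector field of $J_\zeta$. For free actions and invariant momenta it was constructed by Garc\'ia-Naranjo and Montaldi \cite{GNM} from a 3-form on $Q$, and in intrinsic terms by Balseiro and Yapu \cite{BY}. Two difficulties appear beyond that case.

\smallskip
\noindent\emph{Singular orbits.} Where the isotropy has positive dimension, the linear equations defining $B$ drop rank. This already happens for a solid of revolution with vertical axis, and such configurations are excluded in \cite{BGTZ}. In \cite[Thm.~5.6 and Rmk.~5.7]{GNM} the smooth extension of the 3-form is a hypothesis, which is checked in examples. Under the dimension assumption we decide when a smooth $B$ exists, for any proper action and any number of invariant momenta (Corollary~\ref{C:existence}). With $k$ momenta it always exists. With fewer it may not (Sec.~\ref{Ex:B}). The proof uses nonholonomic geodesics to build a slice along which the gauge symmetries become linear, and then a division lemma for forms.

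\smallskip
\noindent\emph{Momenta that are not invariant.} A space $E$ of gauge symmetries that is preserved by $G$ defines an equivariant map $J:\M\to E^*$. Extending the construction of $B$ to non-invariant momenta was proposed in the introduction of \cite{GNM}; the case of Chaplygin systems with momenta given by constant Lie algebra elements is considered in \cite{HGN,BF}. We find an obstruction that is present even for free actions: the vector field $(\zeta(q)\cdot\zeta)_Q$ must vanish at $q$. When it does not, the reduced spaces can have odd dimension (Sec.~\ref{Ex:A}). Theorem~\ref{T:gauge} shows that this obstruction and a second one at the singular orbits are the only ones, provided that certain isotropy operators commute. The commutativity holds for invariant momenta and for abelian isotropy algebras. One would like to omit it, but the resulting statement is false (Sec.~\ref{Ex:C}).

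\smallskip
Our main result is Theorem~\ref{T:MW}. It states that the spaces $J^{-1}(\mu)/G_\mu$ are stratified by almost symplectic manifolds on which the reduced dynamics is hamiltonian. In particular, this holds at every level $\mu$ for every proper symmetry that satisfies the dimension assumption and has $k$ independent invariant horizontal gauge momenta. The singularities are those of ordinary symplectic quotients by compact groups (Theorem~\ref{T:model}). In Sec.~\ref{S:bracket} we identify the strata with the leaves of the reduced bracket, and Sec.~\ref{S:examples} contains the examples and counterexamples.

\tableofcontents

\section{Nonholonomic systems and gauge symmetries near an orbit}

In this section we fix the setting and find a normal form for horizontal gauge symmetries near an arbitrary orbit.

\subsection{Nonholonomic systems with proper symmetries}

Let $Q$ be a connected manifold with a lagrangian $\frac12\kappa-U$, where $\kappa$ is a Riemannian metric, and with a constant rank constraint distribution $D$. We allow $D$ to be integrable. We identify $\M=\kappa^\sharp(D)\subset T^*Q$ with $D$ by means of $\kappa$, and write $\tau:\M\to Q$ for the projection and $\cC=(T\tau)^{-1}(D)$. Let $\Omega_\M$ and $H_\M$ be the pull-backs to $\M$ of the canonical 2-form and of the hamiltonian. By \cite{BS}, $\Omega_\M|_\cC$ is nondegenerate, and the dynamics is given by the section $X_\nh$ of $\cC$ such that
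\[
\ii_{X_\nh}\Omega_\M|_\cC=dH_\M|_\cC .
\]
It satisfies $T\tau(X_\nh(v))=v$.

Throughout the paper a Lie group $G$ acts \emph{properly} on $Q$, preserves $\kappa$, $U$ and $D$, and satisfies the \emph{dimension assumption} \cite{BKMM}
\[
T_qQ=D_q+V_q\qquad\text{for all }q\in Q,
\]
where $V_q$ is the tangent space to the orbit. The dimension of $S_q=D_q\cap V_q$ may vary. The spaces
\[
(\g_S)_q=\{\eta\in\g:\ \eta_Q(q)\in D_q\}
\]
nevertheless form a vector bundle \cite{Bal}, namely the kernel of the surjection $Q\times\g\to TQ/D$. We put $k=\mathrm{rank}(\g_S)$.

Let $N_q$ be the orthogonal complement of $S_q$ in $D_q$, so that $T_qQ=N_q\oplus V_q$. The compact isotropy group $G_q$ preserves all these subspaces. We write $\xi\cdot u$ for the skew-symmetric action of $\xi\in\g_q$ on $u\in T_qQ$. On $\M$, we denote by $\cV_m$ the tangent space to the orbit and put $\cS_m=\cC_m\cap\cV_m$.

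We regard a section $\zeta$ of $\g_S$ as a $\g$-valued function. For $v\in D_q$, set
\[
\zeta_Q(q)=(\zeta(q))_Q(q),\qquad \zeta_\M(v)=(\zeta(q))_\M(v),\qquad J_\zeta(v)=\kappa(v,\zeta_Q(q)).
\]
If $X_\nh(J_\zeta)=0$, then $\zeta$ is a \emph{horizontal gauge symmetry} and $J_\zeta$ is a \emph{horizontal gauge momentum}. The variation of $\zeta$ is recorded by the bilinear form on $D$
\[
\beta_\zeta(u,v)=\kappa\big((d\zeta(u))_Q(q),v\big),\qquad u,v\in D_q .
\]
The next lemma is a form of the momentum equation of \cite{BKMM}.

\begin{lemma}\label{L:dJ}
For $Y\in\cC_v$ we have
\begin{equation}\label{Eq:dJ}
dJ_\zeta(Y)=\Omega_\M(\zeta_\M,Y)+\beta_\zeta(T\tau(Y),v).
\end{equation}
The section $\zeta$ is a horizontal gauge symmetry if and only if $\beta_\zeta$ is skew-symmetric. In particular, this property does not depend on $U$.
\end{lemma}

\begin{proof}
For constant $\eta\in\g$, the function $v\mapsto\kappa(v,\eta_Q)$ has differential $\ii_{\eta_\M}\Omega_\M$. Hence \eqref{Eq:dJ} is the Leibniz rule. Since $\zeta_\M$ lies in $\cC\cap\cV$, we have $\Omega_\M(\zeta_\M,X_\nh)=-dH_\M(\zeta_\M)=0$. Thus $X_\nh(J_\zeta)(v)=\beta_\zeta(v,v)$.
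\end{proof}

The group acts on sections of $\g_S$ by $(g\cdot\zeta)(q)=\Ad_g\,\zeta(g^{-1}q)$, and $\zeta_Q$, $J_\zeta$ and $\beta_\zeta$ depend equivariantly on $\zeta$. The infinitesimal action of $\eta\in\g$ is
\begin{equation}\label{Eq:action}
(\eta\cdot\zeta)(q)=[\eta,\zeta(q)]-d\zeta(\eta_Q(q)).
\end{equation}
If $J_\zeta$ is invariant, then so is $\zeta_Q$. Averaging $\zeta$ with a cut-off function for the proper action then gives an invariant section with the same vector field. So invariant momenta always have invariant generators, and we always use such generators.

\subsection{A slice along which the gauge symmetries are linear}

\begin{lemma}\label{L:lin}
Let $\zeta$ be a horizontal gauge symmetry with $\zeta_Q(q)=0$. Put $\xi=\zeta(q)\in\g_q$, and let $\ell:T_qQ\to T_qQ$ be the linearization of $\zeta_Q$ at $q$. Then
\begin{enumerate}
\item[$(i)$] $\ell(V_q)\subset S_q$;
\item[$(ii)$] for $x\in N_q$, we have $\ell(x)=\xi\cdot x$ and $\ii_x\beta_\zeta=0$.
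\end{enumerate}
\end{lemma}

\begin{proof}
The Leibniz rule gives $\ell(u)=\xi\cdot u+(d\zeta(u))_Q(q)$. Since $\xi\cdot\eta_Q(q)=[\xi,\eta]_Q(q)$, formula \eqref{Eq:action} yields $\ell(\eta_Q(q))=-(\eta\cdot\zeta)_Q(q)\in S_q$. This proves $(i)$.

As $\zeta_Q$ is a section of $D$ vanishing at $q$, the map $\ell$ takes values in $D_q$. Therefore $u\mapsto(d\zeta(u))_Q(q)$ maps $D_q$ into $D_q\cap V_q=S_q$. This endomorphism of $D_q$ is skew-symmetric by Lemma~\ref{L:dJ}, so it vanishes on $N_q$. This proves $(ii)$.
\end{proof}

Let $\phi_t$ be the flow of the system with $U=0$. It is equivariant and fixes the zero section. Its equations are quadratic in the velocities, so $\tau\phi_t(sv)=\tau\phi_{st}(v)$. Fix $q\in Q$, put $K=G_q$, and restrict the nonholonomic exponential map (see e.g.\ \cite{AMM}) to a small ball $\Sigma\subset N_q$ centered at $0$:
\[
\sigma:\Sigma\to Q,\qquad \sigma(x)=\tau\phi_1(x).
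\]
This map is $K$-equivariant, and its derivative at $0$ is the inclusion of $N_q$, which is a complement of $V_q$. By the usual proof of the tube theorem \cite[Secs.~2.3--2.4]{DK}, for small $\Sigma$ the map $[g,x]\mapsto g\sigma(x)$ identifies $G\times_K\Sigma$ with a neighborhood of the orbit of $q$.

\begin{proposition}\label{P:slice}
There is a smooth $K$-equivariant family of linear maps $A_x:N_q\to D_{\sigma(x)}$, $x\in\Sigma$, with $A_0$ the inclusion, such that every horizontal gauge symmetry $\zeta$ with $\zeta_Q(q)=0$ satisfies
\[
\zeta_Q(\sigma(x))=A_x\big(\zeta(q)\cdot x\big).
\]
\end{proposition}

\begin{proof}
For $w\in D_{\sigma(x)}$ consider the curve $c(s)=\phi_{-1}(\phi_1(x)+sw)$ in $\M$, which starts at $x$. Decompose the initial velocity of its projection as
\[
(\tau\circ c)'(0)=-R_xw+u,\qquad R_xw\in N_q,\quad u\in V_q.
\]
This defines a smooth equivariant family of linear maps $R_x:D_{\sigma(x)}\to N_q$. Let $A_x$ be the adjoint of $R_x$ with respect to $\kappa$. For $x=0$ we have $\tau c(s)=\tau\phi_{-s}(w)$. Hence $R_0$ is the orthogonal projection $D_q\to N_q$, and $A_0$ is the inclusion.

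By Lemma~\ref{L:dJ}, $\phi_t$ preserves $J_\zeta$, so $J_\zeta(\phi_1(x)+sw)=J_\zeta(c(s))$. We differentiate at $s=0$, using $\zeta_Q(q)=0$ and Lemma~\ref{L:lin}:
\[
\kappa\big(w,\zeta_Q(\sigma(x))\big)=\kappa\big(x,\ell(-R_xw+u)\big)=-\kappa(x,\xi\cdot R_xw)=\kappa\big(A_x(\xi\cdot x),w\big).
\]
Since $w\in D_{\sigma(x)}$ is arbitrary, the result follows.
\end{proof}

\subsection{The conserved quantities}

From now on, $E$ denotes a finite dimensional space of horizontal gauge symmetries with $G\cdot E=E$. It defines the equivariant map
\[
J:\M\to E^*,\qquad \langle J,\zeta\rangle=J_\zeta .
\]
For $q\in Q$ we write $E^0_q=\{\zeta\in E:\zeta_Q(q)=0\}$.

\begin{definition}
The space $E$ is \emph{complete} if evaluation $E\to(\g_S)_q$ is an isomorphism for every $q$. It is \emph{alternating} if $\zeta(q)\cdot\zeta=0$ for all $\zeta\in E$ and $q\in Q$.
\end{definition}

When $D=TQ$, the constant sections form a complete alternating space, and $J$ is the canonical momentum map. A space of invariant sections is clearly alternating. The next result shows that $k$ independent invariant sections cannot degenerate, even at singular orbits.

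\begin{proposition}\label{P:complete}
If $J_{\zeta_1},\dots,J_{\zeta_k}$ are $G$-invariant horizontal gauge momenta that are linearly independent over $\R$, then the invariant sections $\zeta_1,\dots,\zeta_k$ span a complete space.
\end{proposition}

\begin{proof}
It suffices to show that an invariant horizontal gauge symmetry $\zeta$ with $\zeta(q_0)=0$ for some $q_0$ has $\zeta_Q=0$. Let $Q'$ be the closed set where $\zeta_Q$ vanishes together with its linearization.

Suppose that $\zeta_Q(q)=0$ and that $\zeta(q)$ acts trivially on $N_q$. Then $\zeta_Q$ vanishes on $\sigma(\Sigma)$ by Prop.~\ref{P:slice}, and so, by invariance, on a neighborhood of $q$. This applies to $q_0$ and, by Lemma~\ref{L:lin}$(ii)$, to every point of $Q'$. Thus $Q'$ is nonempty and open, and $Q'=Q$.
\end{proof}

\section{The dynamical gauge transformation}

In this section we decide when a gauge transformation can turn $J$ into a momentum map. The space $E$ need not be complete.

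\subsection{Two obstructions}

Let $B$ be a 2-form on $\M$ that is semi-basic with respect to $\tau$. Then $(\Omega_\M+B)|_\cC$ is nondegenerate, and $B$ is a \emph{dynamical gauge transformation} if $\ii_{X_\nh}B=0$, see \cite{BGN}. For $v\in D_q$, let $B_v\in\wedge^2D_q^*$ be the form induced by $B$ at $v$.

\begin{definition}
A semi-basic 2-form $B$ is \emph{adapted} to $E$ if
\[
\ii_{\zeta_\M}(\Omega_\M+B)|_\cC=dJ_\zeta|_\cC\qquad\text{for all }\zeta\in E.
\]
\end{definition}

By \eqref{Eq:dJ}, this is equivalent to
\begin{equation}\label{Eq:adapted}
B_v(\zeta_Q(q),u)=\beta_\zeta(u,v)\qquad\text{for all }\zeta\in E,\ q\in Q,\ u,v\in D_q .
\end{equation}
As in \cite{GNM}, a section $\Lambda$ of $\wedge^3D^*$, extended to $TQ$ by orthogonal projection, defines the dynamical gauge transformation $B_\Lambda=\ii_{X_\nh}\tau^*\Lambda$. It is adapted to $E$ if and only if
\begin{equation}\label{Eq:Lambda}
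\ii_{\zeta_Q}\Lambda=\beta_\zeta\qquad\text{for all }\zeta\in E .
\end{equation}

\begin{lemma}\label{L:3form}
If some dynamical gauge transformation $B$ is adapted to $E$, then \eqref{Eq:Lambda} has a smooth solution.
\end{lemma}

\begin{proof}
Put $\Lambda(v,a,b)=\frac{d}{ds}\big|_{s=0}B_{sv}(a,b)$. The dynamical condition gives $B_{sv}(v,\cdot)=0$, so $\Lambda$ is totally skew-symmetric. Differentiating \eqref{Eq:adapted} along $sv$ gives \eqref{Eq:Lambda}.
\end{proof}

We consider three conditions on $E$, each required for all $q\in Q$.
\begin{enumerate}
\item[(A)] $(\zeta(q)\cdot\zeta)_Q(q)=0$ for all $\zeta\in E$.
\item[(B)] $\zeta(q)\cdot\eta_Q(q)+(\eta\cdot\zeta)_Q(q)=0$ for all $\zeta\in E^0_q$ and $\eta\in(\g_S)_q$.
\item[(C)] The elements $\zeta(q)\in\g_q$, for $\zeta\in E^0_q$, act on $N_q\simeq T_qQ/V_q$ by commuting operators.
\end{enumerate}
Conditions (A) and (B) are the two obstructions. Condition (C) ensures that there are no others.

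\begin{lemma}\label{L:AB}
\begin{enumerate}
\item[$(i)$] Condition \textup{(A)} holds if and only if $\ii_{\zeta_Q}\beta_\zeta=0$ for all $\zeta\in E$.
\item[$(ii)$] Condition \textup{(B)} holds if and only if $\beta_\zeta$ vanishes at the zeros of $\zeta_Q$ for all $\zeta\in E$.
\item[$(iii)$] If $E$ is complete, then \textup{(A)} implies \textup{(B)}. If moreover $\g_q=0$ on a dense set, then \textup{(A)} holds if and only if $E$ is alternating.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ By \eqref{Eq:action}, $(d\zeta(\zeta_Q))_Q(q)=-(\zeta(q)\cdot\zeta)_Q(q)$. This vector lies in $D_q$, so it vanishes exactly when it is orthogonal to $D_q$.

$(ii)$ By \eqref{Eq:action}, the vector in (B) equals $-(d\zeta(\eta_Q))_Q(q)$, and it lies in $D_q$. So (B) says that $\ii_s\beta_\zeta=0$ for $s\in S_q$. The same identity always holds on $N_q$, by Lemma~\ref{L:lin}$(ii)$.

$(iii)$ Polarizing $(i)$ gives $\ii_{\zeta'_Q}\beta_\zeta=-\ii_{\zeta_Q}\beta_{\zeta'}$, which vanishes at $q$ when $\zeta\in E^0_q$. The vectors $\zeta'_Q(q)$ fill $S_q$, so (B) holds. If $\g_q=0$, then $E^0_q=0$, and (A) gives $\zeta(q)\cdot\zeta=0$. The last assertion follows by continuity.
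\end{proof}

\subsection{A division lemma}

The next lemma solves \eqref{Eq:Lambda} smoothly across the points where its rank drops. It is an analog for 2-forms of the exactness theorem for abstract moment maps of tori in \cite[Sec.~4]{GGK}.

\begin{lemma}\label{L:division}
Let $E$ and $F$ be finite dimensional vector spaces, and let $\Sigma\subset\R^d$ be an open ball centered at $0$. For $e\in E$ and $x\in\Sigma$ let
\[
a_e(x)=\sum_{\alpha=1}^n w_\alpha(e)\,t_\alpha(x)\,f_\alpha ,
\]
where $w_\alpha\in E^*$, the $f_\alpha\in F$ are linearly independent, and each $t_\alpha$ is either the constant $1$ or a coordinate function, with no coordinate occurring twice. Let $b_e\in C^\infty(\Sigma,\wedge^2F^*)$ depend linearly on $e$, and suppose that
\[
\ii_{a_e}b_e=0,\qquad\text{and}\qquad b_e(x)=0\ \text{ whenever }a_e(x)=0 .
\]
Then there is $\lambda\in C^\infty(\Sigma,\wedge^3F^*)$ with $\ii_{a_e}\lambda=b_e$ for all $e\in E$.
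\end{lemma}

\begin{proof}
We work with operators on $C^\infty(\Sigma,\wedge^\bullet F^*)$. Choose $f^\alpha\in F^*$ dual to the $f_\alpha$. Let $\iota_\alpha$ be contraction with $f_\alpha$ and let $\varepsilon_\alpha=f^\alpha\wedge(\cdot)$. If $t_\alpha$ is a coordinate, let $r_\alpha$ be the operator that sets $t_\alpha=0$, and let $\Delta_\alpha=t_\alpha^{-1}(1-r_\alpha)$. This operator preserves smoothness by Hadamard's lemma. If $t_\alpha=1$, put $r_\alpha=0$ and $\Delta_\alpha=1$. In both cases $\Delta_\alpha t_\alpha=1$ and $t_\alpha\Delta_\alpha=1-r_\alpha$. Define
\[
c_\alpha=t_\alpha\iota_\alpha,\qquad h_\alpha=\Delta_\alpha\varepsilon_\alpha,\qquad P_\alpha=r_\alpha\iota_\alpha\varepsilon_\alpha .
\]
The $P_\alpha$ are commuting projections that commute with every $c_\gamma$ and $h_\gamma$, and
\[
P_\alpha c_\alpha=0,\qquad c_\alpha h_\alpha+h_\alpha c_\alpha=1-P_\alpha,\qquad c_\alpha h_\gamma+h_\gamma c_\alpha=0\quad(\alpha\ne\gamma).
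\]

For $I\subset\{1,\dots,n\}$ put $\Pi_I=\prod_{\alpha\in I}(1-P_\alpha)\prod_{\alpha\notin I}P_\alpha$. These projections add up to the identity and commute with $\ii_{a_e}=\sum_\alpha w_\alpha(e)c_\alpha$. It therefore suffices, for each $I$, to solve $\ii_{a_e}\lambda=\Pi_Ib_e$ in the image of $\Pi_I$. On that image
\begin{equation}\label{Eq:homotopy}
\ii_{a_e}=\sum_{\alpha\in I}w_\alpha(e)c_\alpha,\qquad \ii_{a_e}h_\gamma+h_\gamma\ii_{a_e}=w_\gamma(e)\quad(\gamma\in I).
\end{equation}
We may assume that $t_\alpha$ is a coordinate for every $\alpha\notin I$, since otherwise $\Pi_I=0$.

Let $E_I=\bigcap_{\alpha\in I}\ker w_\alpha$. For $e\in E_I$, the map $a_e$ vanishes on the set $\{t_\alpha=0\text{ for all }\alpha\notin I\}$. Hence so does $b_e$, and $\Pi_Ib_e=0$. By \eqref{Eq:homotopy}, the equations with $e\in E_I$ then hold for every $\lambda$ in the image of $\Pi_I$.

Renumber the indices so that $1,\dots,r\in I$ and $w_1,\dots,w_r$ is a basis of the span of $\{w_\alpha\}_{\alpha\in I}$. Choose $e_1,\dots,e_r\in E$ with $w_i(e_j)=\delta_{ij}$. They span a complement of $E_I$. Write $C_j=\ii_{a_{e_j}}$ and $b_j=\Pi_Ib_{e_j}$. The $C_j$ anticommute, and polarizing the first hypothesis gives $C_ib_j+C_jb_i=0$.

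We solve $C_j\lambda=b_j$ by induction on $j$, starting from $\lambda=0$. Suppose that $C_i\lambda=b_i$ for $i<j$, and put $\theta=b_j-C_j\lambda$. Then $C_j\theta=0$, and $C_i\theta=C_ib_j+C_jb_i=0$ for $i<j$. By \eqref{Eq:homotopy}, $C_jh_j\theta=\theta$, and $C_ih_j\theta=0$ for $i<j$. So $\lambda+h_j\theta$ solves the first $j$ equations.
\end{proof}

\subsection{Existence of the gauge transformation}

\begin{theorem}\label{T:gauge}
Consider a nonholonomic system with a proper $G$-symmetry satisfying the dimension assumption. Let $E$ be a finite dimensional space of horizontal gauge symmetries that is preserved by $G$ and satisfies \textup{(C)}. The following are equivalent:
\begin{enumerate}
\item[$(i)$] some semi-basic 2-form is adapted to $E$;
\item[$(ii)$] conditions \textup{(A)} and \textup{(B)} hold;
\item[$(iii)$] there is a smooth $G$-invariant 3-form $\Lambda$ on $Q$ such that the dynamical gauge transformation $B_\Lambda$ is adapted to $E$.
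\end{enumerate}
The implications $(iii)\Rightarrow(i)\Rightarrow(ii)$ hold without \textup{(C)}.
\end{theorem}

\begin{proof}
The implication $(iii)\Rightarrow(i)$ is clear, and $(i)\Rightarrow(ii)$ follows from \eqref{Eq:adapted} and Lemma~\ref{L:AB}.

Assume $(ii)$ and fix $q\in Q$. Choose a splitting $E=E^0_q\oplus E^1$, written $\zeta=\zeta^0+\zeta^1$, and a complement $S'$ of $\{\zeta_Q(q):\zeta\in E\}$ in $S_q$. Extend the vectors $s\in S'$, linearly in $s$, to sections $\tilde s$ of $D$. Put $F=N_q\oplus E^1\oplus S'$ and
\begin{equation}\label{Eq:Psi}
\Psi_x:F\to D_{\sigma(x)},\qquad \Psi_x(u,\zeta^1,s)=A_xu+\zeta^1_Q(\sigma(x))+\tilde s(\sigma(x)).
\end{equation}
This is an isomorphism for $x=0$, and so for all $x\in\Sigma$ after shrinking $\Sigma$. By Prop.~\ref{P:slice},
\begin{equation}\label{Eq:normal}
a_\zeta(x):=\Psi_x^{-1}\big(\zeta_Q(\sigma(x))\big)=\big(\zeta^0(q)\cdot x,\ \zeta^1,\ 0\big).
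\end{equation}
By (C), the operators $\zeta^0(q)$ on $N_q$ are commuting and skew-symmetric. Hence there are an orthonormal basis $(n_i)$ of $N_q$ and linear forms $w_j$ on $E$ such that
\[
\zeta^0(q)\cdot x=\sum_j w_j(\zeta)\,(x_{2j-1}n_{2j}-x_{2j}n_{2j-1}).
\]
Expanding also $\zeta^1$ in a basis of $E^1$, we see that $a_\zeta$ has the form required in Lemma~\ref{L:division}. By Lemma~\ref{L:AB}, the forms $b_\zeta(x)=\Psi_x^*\beta_\zeta$ satisfy the hypotheses of that lemma. We obtain a smooth solution of \eqref{Eq:Lambda} along $\sigma(\Sigma)$.

The system \eqref{Eq:Lambda} is pointwise affine in $\Lambda$, and it is $G$-invariant because $G\cdot E=E$. We may therefore average the solution over $K$ and extend it to an invariant solution on $G\cdot\sigma(\Sigma)\simeq G\times_K\Sigma$. An invariant partition of unity glues these local solutions to an invariant solution on $Q$.
\end{proof}

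\begin{corollary}\label{C:existence}
\begin{enumerate}
\item[$(i)$] If $E$ consists of invariant sections, then an adapted invariant dynamical gauge transformation exists if and only if $\zeta(q)$ acts trivially on $S_q$ for all $q\in Q$ and $\zeta\in E^0_q$.
\item[$(ii)$] It always exists if $E$ is generated by $k$ linearly independent invariant horizontal gauge momenta.
\item[$(iii)$] For a free action and arbitrary $E$, it exists if and only if \textup{(A)} holds.
\end{enumerate}
\end{corollary}

\begin{proof}
For invariant sections, (A) is trivial and (B) is the condition in $(i)$. Moreover $\zeta(q)$ is fixed by $\Ad_{G_q}$. So it is central in $\g_q$ when $\zeta\in E^0_q$, and (C) holds. This proves $(i)$. Item $(ii)$ then follows from Prop.~\ref{P:complete} and Lemma~\ref{L:AB}$(iii)$.

For a free action, $\zeta\in E_q^0$ means $\zeta(q)=0$, so (C) holds and the criterion is (A) together with (B). When evaluation $E\to\g$ is injective at every point, which is how $(iii)$ is to be understood, we have $E^0_q=0$ and (B) is empty.
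\end{proof}

To be explicit about $(iii)$: there $E$ may have any dimension and need not consist of invariant sections, but a basis of $E$ must be pointwise linearly independent. Otherwise (B) has to be added.

\begin{remark}\label{R:formal}
Without (C) there is still a criterion, though a less explicit one. By a theorem of Malgrange \cite[Ch.~VI, Thm.~1.1$'$]{Mal}, a system of linear equations with real analytic coefficients and smooth right-hand side has a smooth solution if it has a formal power series solution at each point. By \eqref{Eq:normal}, the system \eqref{Eq:Lambda} has polynomial coefficients along the slice. Together with Lemma~\ref{L:3form}, the proof above therefore shows that an adapted invariant dynamical gauge transformation exists if and only if \eqref{Eq:Lambda} is formally solvable at every point of $Q$.
\end{remark}

\section{Momentum map reduction}

In this section $E$ is complete and alternating. For $\mu\in E^*$ with isotropy group $G_\mu$, let
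\[
\rho_\mu:J^{-1}(\mu)\to\M_\mu:=J^{-1}(\mu)/G_\mu
\]
be the projection. The \emph{strata} of $\M_\mu$ are the connected components of the subsets on which the isomorphism class of the isotropy group $G_m\subset G_\mu$ is fixed. As the action is proper, they are also the connected components of the orbit type subsets. For a stratum $P$ we write $\widehat P=\rho_\mu^{-1}(P)$.

We call $\mu$ \emph{admissible} if $G_\mu$ satisfies the dimension assumption, that is,
\begin{equation}\label{Eq:admissible}
\g=(\g_S)_q+\g_\mu\qquad\text{for all }q\in Q .
\end{equation}
Every $\mu$ is admissible when the momenta are invariant under some subgroup that satisfies the dimension assumption. This includes $G$-invariant momenta and the case $D=TQ$.

\subsection{The local identification with a symplectic quotient}

We use the following result of Sjamaar and Lerman \cite[Thm.~2.1, its proof, and Sec.~6]{SL}. Let a compact group $K$ act on a symplectic manifold with equivariant momentum map $\Phi$. Near $y\in\Phi^{-1}(0)$, the points of $\Phi^{-1}(0)$ with the orbit type of $y$ form a submanifold with tangent space $(\ker d_y\Phi)^{K_y}+\kk\cdot y$ at $y$. The connected components of the orbit type subsets stratify $\Phi^{-1}(0)/K$. Here a superscript denotes fixed vectors.

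Fix $q\in Q$, and let $K$, $\Sigma$ and $\sigma$ be as in Prop.~\ref{P:slice}. Evaluation at $q$ identifies $E^0_q$ equivariantly with $\kk=\g_q$. Give $\cO=G\cdot\mu\subset E^*$ the manifold structure of $G/G_\mu$, and define the $K$-equivariant map
\[
\Phi:Y=T^*\Sigma\times\cO\to\kk^*,\qquad \langle\Phi(x,p,\nu),\xi\rangle=\langle p,\xi\cdot x\rangle-\langle\nu,\xi\rangle .
\]
The next result follows the pattern of the local normal form and the shifting trick of symplectic geometry, see \cite{SL}. It does not involve a gauge transformation.

\begin{theorem}\label{T:model}
Let $E$ be complete and alternating, and let $\mu$ be admissible. For small $\Sigma$ the following hold.
\begin{enumerate}
\item[$(i)$] Near each $K$-orbit in $Y$, the map $\Phi$ is a momentum map for an invariant symplectic form.
\item[$(ii)$] The open subset of $\M_\mu$ lying over $G\cdot\sigma(\Sigma)$ is homeomorphic to $\Phi^{-1}(0)/K$, with isomorphic isotropy groups at corresponding points.
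\item[$(iii)$] The strata are manifolds and stratify $\M_\mu$. Each $\widehat P$ is a submanifold of $\M$, the map $\widehat P\to P$ is a submersion, and
\begin{equation}\label{Eq:tangent}
T_m\widehat P=(\ker d_mJ)^{G_m}+\g_\mu\cdot m .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)$ Let $\nu=g\cdot\mu$. Applying $\Ad_g$ to \eqref{Eq:admissible} at $g^{-1}q$ gives $\g=(\g_S)_q+\g_\nu$. Hence $T_\nu\cO=\{\zeta(q)\cdot\nu:\zeta\in E\}$. Put
\[
\varpi_\nu\big(\zeta(q)\cdot\nu,\ \zeta'(q)\cdot\nu\big)=\langle\nu,\zeta(q)\cdot\zeta'\rangle .
\]
Since $E$ is alternating, the right-hand side is skew-symmetric, and it equals both $-\langle\zeta(q)\cdot\nu,\zeta'\rangle$ and $\langle\zeta'(q)\cdot\nu,\zeta\rangle$. Thus $\varpi$ is a well defined, nondegenerate, $K$-invariant 2-form on $\cO$, and $\ii_{\xi_\cO}\varpi=d\langle\nu,\xi\rangle$ for $\xi\in\kk$.

Let $\omega_Y=\Omega_\Sigma-\varpi$, where $\Omega_\Sigma$ is the canonical form of $T^*\Sigma$. This form is invariant and nondegenerate, and $\ii_{\xi_Y}\omega_Y=d\langle\Phi,\xi\rangle$. Cartan's formula gives $\ii_{\xi_Y}d\omega_Y=0$. In particular, $d\omega_Y$ pulls back to zero on each orbit. Apply to $d\omega_Y$ the radial homotopy operator of an equivariant tubular neighborhood of an orbit. The result is an invariant 2-form $\gamma$ that vanishes at the points of the orbit and satisfies $d\gamma=d\omega_Y$ and $\ii_{\xi_Y}\gamma=0$. Then $\omega_Y-\gamma$ is symplectic near the orbit and has momentum map $\Phi$.

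$(ii)$ Take $E^1$ in \eqref{Eq:Psi} to be $K$-invariant. Completeness gives $S'=0$, so $\Psi$ is $K$-equivariant. Its transpose identifies the part of $\M$ over $G\cdot\sigma(\Sigma)$ with $G\times_K(T^*\Sigma\times(E^1)^*)$. Write $z=(x,p)$ and $E^*=\kk^*\oplus(E^1)^*$. By \eqref{Eq:normal} and equivariance,
\begin{equation}\label{Eq:Jmodel}
g^{-1}\cdot\big(J[g,z,\lambda]-\mu\big)=\big(\Phi(z,g^{-1}\mu),\ \lambda-(g^{-1}\mu)|_{E^1}\big).
\end{equation}
The second component vanishes transversally along a submanifold $\mathcal N$ of $\M$.

On $Z=G\times T^*\Sigma$ consider the action of $G_\mu\times K$ given by $(h,a)\cdot(g,z)=(hga^{-1},az)$, and the maps
\[
\pi_1(g,z)=(z,g^{-1}\mu)\in Y,\qquad \pi_2(g,z)=[g,z,(g^{-1}\mu)|_{E^1}]\in\mathcal N .
\]
The map $\pi_1$ is a $K$-equivariant principal $G_\mu$-bundle, and $\pi_2$ is a $G_\mu$-equivariant principal $K$-bundle. By \eqref{Eq:Jmodel}, $\pi_1^{-1}(\Phi^{-1}(0))=\pi_2^{-1}(J^{-1}(\mu))$. Both spaces in $(ii)$ are the quotient of this set by $G_\mu\times K$. The stabilizer of one of its points projects isomorphically onto $K_y$ and onto $G_m$, where $y$ and $m$ are the images of that point.

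$(iii)$ The maps $\pi_1$ and $\pi_2$ match invariant submanifolds of $Y$ with invariant submanifolds of $\mathcal N$. By \eqref{Eq:Jmodel}, $\ker d_mJ$ lies in $T_m\mathcal N$ and has the same preimage in $TZ$ as $\ker d_y\Phi$. Hence
\[
\ker d_mJ/\g_\mu\cdot m\simeq\ker d_y\Phi/\kk\cdot y
\]
as representations of $G_m\simeq K_y$. The stratification, the smoothness of $\widehat P$ and formula \eqref{Eq:tangent} now follow from $(i)$, $(ii)$ and the result of \cite{SL}. Finally, $G_\mu$ acts properly on $\widehat P$ with a single orbit type, so $\widehat P\to P$ is a submersion.
\end{proof}

\subsection{Almost symplectic reduction}

We can now prove the main result.

\begin{theorem}\label{T:MW}
Consider a nonholonomic system with a proper $G$-symmetry satisfying the dimension assumption. Suppose that one of the following holds:
\begin{enumerate}
\item[$(a)$] there are $k=\mathrm{rank}(\g_S)$ linearly independent $G$-invariant horizontal gauge momenta, and $E$ is the span of their generators;
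\item[$(b)$] more generally, $E$ is complete and alternating and satisfies \textup{(C)}.
\end{enumerate}
Let $\mu\in E^*$ be admissible. (In case $(a)$ we have $G_\mu=G$, and every $\mu$ is admissible.) Then:
\begin{enumerate}
\item[$(i)$] There is a smooth $G$-invariant dynamical gauge transformation $B$ on $\M$ adapted to $E$.
\item[$(ii)$] \textup{[Almost symplectic reduction]} For every such $B$, each stratum $P$ of the stratified space $J^{-1}(\mu)/G_\mu$ has a unique almost symplectic form $\omega_P^B$ such that
\[
\rho_\mu^*\,\omega^B_P=\Omega_\M+B\qquad\text{on }\ \cC\cap T\widehat P .
\]
\item[$(iii)$] \textup{[The reduced dynamics]} The flow of $X_\nh$ preserves $\widehat P$. It projects to the hamiltonian flow on $(P,\omega_P^B)$ of the function induced by $H_\M$.
\end{enumerate}
Items $(ii)$ and $(iii)$ remain true without \textup{(C)} whenever a form $B$ as in $(i)$ exists.
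\end{theorem}

\begin{proof}
Case $(a)$ is contained in case $(b)$, by Prop.~\ref{P:complete} and the proof of Corollary~\ref{C:existence}.

$(i)$ An alternating space satisfies (A), and then (B) holds by Lemma~\ref{L:AB}$(iii)$. Theorem~\ref{T:gauge} gives $B$.

$(ii)$ Put $\omega=(\Omega_\M+B)|_\cC$ and work at a point $m\in\widehat P$. Completeness gives $\cS_m=\{\zeta_\M(m):\zeta\in E\}$. Since $B$ is adapted, it follows that
\[
\cC_m\cap\ker d_mJ=\cS_m^\omega ,
\]
where $\cS_m^\omega$ is the $\omega$-orthogonal of $\cS_m$ in $\cC_m$. Equivariance gives $\cV_m\cap\ker d_mJ=\g_\mu\cdot m$, and admissibility gives $T_m\M=\cC_m+\g_\mu\cdot m$. Therefore
\[
\ker d_mJ=\cS_m^\omega+\g_\mu\cdot m,\qquad \cS_m^\omega\cap\g_\mu\cdot m=\cS_m^\omega\cap\cS_m .
\]
Using \eqref{Eq:tangent} and the compactness of $G_m$, we obtain
\begin{equation}\label{Eq:TP}
T_{\rho_\mu(m)}P=\big(\ker d_mJ/\g_\mu\cdot m\big)^{G_m}=\big(\cS_m^\omega/(\cS_m^\omega\cap\cS_m)\big)^{G_m}.
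\end{equation}
The form $\omega$ makes $\cS_m^\omega/(\cS_m^\omega\cap\cS_m)$ a symplectic representation of $G_m$. The fixed subspace of a symplectic representation of a compact group is symplectic. This defines a nondegenerate form $\omega_P^B$ at $\rho_\mu(m)$ with the stated pull-back. It does not depend on the choice of $m$, because $\omega$ is invariant.

Since $\cC+T\widehat P=T\M$ along $\widehat P$, the intersection $\cC\cap T\widehat P$ is a smooth subbundle. It maps onto $TP$ by \eqref{Eq:TP}. Hence $\omega_P^B$ is smooth and unique.

$(iii)$ For $f\in C^\infty(\M)$, let $X_f$ be the section of $\cC$ with $\ii_{X_f}\omega=df|_\cC$. If $f$ is invariant, then so is $X_f$, and
\begin{equation}\label{Eq:Noether}
dJ_\zeta(X_f)=\omega(\zeta_\M,X_f)=-df(\zeta_\M)=0 .
\end{equation}
So the flow of $X_f$ preserves $J$ and the isotropy groups, and therefore it preserves $\widehat P$. By $(ii)$, $X_f$ projects to the hamiltonian vector field of the function induced by $f$ on $P$. Finally, $X_{H_\M}=X_\nh$ because $B$ is dynamical.
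\end{proof}

\begin{remark}\label{R:free}
For a free action, the equation $J(v)=\mu$ determines the component of $v\in D_q$ in $S_q$ and leaves its component in $N_q$ arbitrary. Hence
\[
\M_\mu\simeq T^*(Q/G)\times_{Q/G}(Q/G_\mu),
\]
which is a bundle over $T^*(Q/G)$ with fiber $\cO$. In case $(a)$ the fiber is a point, and we recover the reduction theorems of \cite{BGTZ,BMT}. Taking instead $D=TQ$, $E=\g$ and $B=0$, with any proper action, gives the singular Marsden--Weinstein reduction of $T^*Q$.
\end{remark}

\section{Relation with the nonholonomic bracket}\label{S:bracket}

An invariant dynamical gauge transformation $B$ defines the almost Poisson bracket $\{f,h\}_B=\omega(X_f,X_h)$ on $\M$. Its restriction to $C^\infty(\M/G)=C^\infty(\M)^G$ is the reduced bracket $\{\cdot,\cdot\}^B_\red$, see \cite{CDS,GNM}. The \emph{leaf} through a point of $\M/G$ is the set of points reached from it by composing flows of fields $X_f$ with $f$ invariant. We regard $\M_\mu$ as a subset of $\M/G$ through the natural injection.

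\begin{theorem}\label{T:leaves}
In the setting of Theorem~\ref{T:MW}, each stratum $P$ of $\M_\mu$ is a leaf of $\{\cdot,\cdot\}^B_\red$, and the bracket restricts on it to the bracket of $\omega_P^B$. If every $\mu$ is admissible, in particular in case $(a)$, then all the leaves arise in this way.
\end{theorem}

\begin{proof}
The proof of Theorem~\ref{T:MW}$(iii)$ shows that the flows preserve $P$ and that the brackets agree. Since $P$ is connected, it remains to see that the fields $X_f$ span its tangent spaces.

By \eqref{Eq:TP}, a tangent vector to $P$ is represented by some $Y\in(\cS_m^\omega)^{G_m}$. The covector $\ii_Y\omega$ on $\cC_m$ vanishes on $\cS_m$. It therefore extends uniquely to a covector on $T_m\M=\cC_m+\cV_m$ that vanishes on $\cV_m$, and this extension is $G_m$-invariant. It defines a $G_m$-invariant linear function on a slice at $m$. By the tube theorem it is thus the differential at $m$ of an invariant function $f$, and $X_f(m)=Y$.
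\end{proof}

By \eqref{Eq:Noether}, whenever $B$ is adapted to a space $E$, complete or not, every invariant function $\varphi$ on $E^*$ gives a Casimir $\varphi\circ J$ of the reduced bracket. In this way Theorem~\ref{T:gauge} produces Casimirs from non-invariant momenta. For invariant momenta there is a converse.

\begin{proposition}\label{P:Casimir}
Suppose that the action is free on a dense set and that $E$ consists of invariant sections. The functions $J_\zeta$, $\zeta\in E$, are Casimirs of $\{\cdot,\cdot\}_\red^B$ for some invariant dynamical gauge transformation $B$ if and only if $\zeta(q)$ acts trivially on $S_q$ for all $q\in Q$ and $\zeta\in E^0_q$.
\end{proposition}

\begin{proof}
By Corollary~\ref{C:existence}$(i)$, we only need to show that $B$ is adapted if the $J_\zeta$ are Casimirs. The subbundle $\ker T\tau$ of $\cC$ is Lagrangian for $\omega$. By \eqref{Eq:dJ}, $X_{J_\zeta}-\zeta_\M$ is $\omega$-orthogonal to it, and so lies in it. If $J_\zeta$ is a Casimir, this difference also annihilates all invariant functions. Over the free set it then lies in $\cV\cap\ker T\tau=0$. By density it vanishes everywhere.
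\end{proof}

\begin{remark}\label{R:necessary}
The hypotheses kept in Theorem~\ref{T:MW}$(a)$ are necessary for the level sets to be leaves, already for free actions. Drop the dimension assumption, and take $r$ pointwise independent invariant gauge symmetries. The quotient $J^{-1}(0)/G$ has dimension $\dim(Q/G)+\mathrm{rank}\,D-r$. At the zero vector over $q$, every dynamical gauge transformation vanishes on $\cC$, and $\cS$ is isotropic. The reduced hamiltonian vector fields therefore span a space of dimension $2(\mathrm{rank}\,D-\dim S_q)$ there. The two dimensions agree only if $T_qQ=D_q+V_q$ and $r=\dim S_q$.

Admissibility is necessary in the same sense. For a free action in case $(b)$, the map $d_mJ|_{\cC_m}$ is onto, so
\[
\ker d_mJ/(\cS_m^\omega+\g_\mu\cdot m)\simeq\g/((\g_S)_q+\g_\mu).
\]
Thus the hamiltonian vector fields span $T\M_\mu$ exactly when \eqref{Eq:admissible} holds.
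\end{remark}

\section{Examples}\label{S:examples}

The first two examples illustrate Theorem~\ref{T:MW}. The other three show that (A) and (B) can fail and that (C) cannot be omitted.

\subsection{Solids of revolution on a plane}

For a smooth strictly convex solid of revolution rolling on a plane, $Q\simeq\mathrm{SO}(3)\times\R^2$, $G=S^1\times\mathrm{SE}(2)$ and $k=2$. The action is free except on the two orbits where the axis is vertical. There are two independent invariant horizontal gauge momenta, with generators defined on all of $Q$, see \cite{CDS,GNM}. So Theorem~\ref{T:MW}$(a)$ applies on the whole phase space. The smoothness of the gauge transformation, found by computation in \cite{Bal,GNM}, is thus automatic.

At a vertical configuration $q$, the isotropy group is a circle rotating $N_q\simeq\R^2$. Let $\zeta\in E^0_q$ correspond to its generator. By Theorem~\ref{T:model}, the reduced space near this orbit is
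\[
\{(x,p)\in T^*\Sigma:\ x_1p_2-x_2p_1=\langle\mu,\zeta\rangle\}/S^1 .
\]
If $\langle\mu,\zeta\rangle\neq0$, the body never reaches this vertical position. If $\langle\mu,\zeta\rangle=0$, the space is a cone. Its vertex is the steady vertical rotation, and its two-dimensional symplectic stratum contains the motions in which the axis passes through the vertical.

\subsection{The Chaplygin ball in $\R^n$}

Let $Q=\mathrm{SO}(n)\times\R^{n-1}$, with points $(g,y)$, and write $\theta=dg\,g^{-1}$. The metric is a left invariant metric on $\mathrm{SO}(n)$ plus $m|dy|^2$, and the constraint is $dy=r\,\theta e_n$. The group $G=\mathrm{SE}(n-1)$ acts freely by $(h,a)(g,y)=(hg,hy+a)$.

For $\xi\in\mathfrak{so}(n-1)$, the section $\zeta_\xi=(\xi,-\xi y)$ of $\g_S$ has
\[
\beta_{\zeta_\xi}(u,v)=-m\langle\xi\,dy(u),dy(v)\rangle ,
\]
so it is a horizontal gauge symmetry. Since $(h,a)\cdot\zeta_\xi=\zeta_{\Ad_h\xi}$, these sections form a complete alternating space, and every $\mu$ is admissible. For $n\geq4$ they are not invariant. A solution of \eqref{Eq:Lambda} is
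\[
\Lambda(u,v,w)=-m\sum_{\rm cyclic}\langle\theta(u)\,dy(v),dy(w)\rangle .
\]
The reduced spaces are bundles over $T^*S^{n-1}$ whose fibers are coadjoint orbits of $\mathrm{SO}(n-1)$. An almost symplectic reduction of this system was obtained by truncation in \cite{HGN}.

\subsection{Failure of (A)}\label{Ex:A}

Take a free particle on $Q=\mathbb C\times\R$, with $D=TQ$. The group $G=\mathbb C\rtimes\R$ acts freely and transitively by $(a,t)(w,z)=(e^{it}w+a,z+t)$. The sections that generate the constant vector fields form a complete space $E\simeq\mathbb C\times\R$ of horizontal gauge symmetries, on which $G$ acts by rotating the first factor.

For $\zeta=(1,1)$ we find $\zeta(0)\cdot\zeta=(i,0)$, so (A) fails. If $\mu$ has a nonzero component in $\mathbb C$, then $\M_\mu\simeq G/G_\mu$ is a circle, which has no almost symplectic form.

To obtain nonintegrable constraints, take the product with the particle in $\R^3$ subject to $\dot x_3=x_2\dot x_1$, with the symmetry of translation in $x_3$. Then $\M_\mu\simeq S^1\times T^*\R^2$. Every hypothesis of \cite{BGTZ} holds except the invariance of the momenta.

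\subsection{Failure of (B)}\label{Ex:B}

Take a free particle on $Q=\mathbb C^2$, with $D=TQ$, and let $G=\mathrm{SE}(2)$ act by $(a,e^{it})(w,z)=(e^{it}w+a,e^{it}z)$. The action is proper, and it is free where $z\neq0$. The invariant section $\zeta=(-iw,1)$ has $\zeta_Q=(0,iz)$, so it is a horizontal gauge symmetry.

At a point with $z=0$, the element $\zeta(q)$ rotates $S_q=\mathbb C\times\{0\}$. By Prop.~\ref{P:Casimir}, no smooth invariant dynamical gauge transformation makes $J_\zeta$ a Casimir. The same product as above makes the example nonholonomic. Hence the smooth extension assumed in \cite[Thm.~5.6]{GNM} does not always exist.

\subsection{Nonabelian isotropy}\label{Ex:C}

\begin{proposition}\label{P:counter}
There is a nonholonomic system with a proper symmetry, free on a dense set and satisfying the dimension assumption, that has a complete alternating space $E$ to which no dynamical gauge transformation is adapted.
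\end{proposition}

\begin{proof}
\emph{The system.} Let $K=\mathrm{Sp}(1)$ act on $N=\mathbb H^2$ by left multiplication. For $x,v\in N$ put
\[
F_x(v)=|v|^2x-\sum_{e\in\{1,i,j,k\}}\langle x,ev\rangle\,ev .
\]
This is $|v|^2$ times the orthogonal projection of $x$ onto $(\mathbb Hv)^\perp$. The projection commutes with $\kk$, so $F_x(v)$ is orthogonal to $v$ and to $\xi x$ for all $\xi\in\kk$. Let $f_x(a;b,c)$ be the trilinear form, symmetric in $b$ and $c$, with $f_x(a;v,v)=\langle F_x(v),a\rangle$. Polarizing the two orthogonality relations gives
\begin{equation}\label{Eq:f}
f_x(a;v,v)+2f_x(v;a,v)=0,\qquad f_x(\xi x;\cdot,\cdot)=0 .
\end{equation}
Put $W=\wedge^2N$ and define $T_x:W\to N$ by
\[
\langle T_x(a\wedge b),c\rangle=t_x(a,b,c):=f_x(a;b,c)-f_x(b;a,c).
\]
The tensor $t_x$ depends linearly and equivariantly on $x$. By \eqref{Eq:f},
\begin{equation}\label{Eq:t}
t_x(a,v,v)=\tfrac32\langle F_x(v),a\rangle .
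\end{equation}

On $Q=N\times W$, with points $(x,z)$, set $U=0$ and
\[
\epsilon=dz-\tfrac12\,x\wedge dx,\qquad D=\ker\epsilon,\qquad \kappa=|dx+T_x\epsilon|^2+|\epsilon|^2 .
\]
The group $G=K\ltimes W$ acts by $(h,b)(x,z)=(hx,hz+b)$. This is a proper symmetry that satisfies the dimension assumption and is free where $x\neq0$. For $u\in N$ write $\hat u=(u,\frac12x\wedge u)\in D$.

\emph{The gauge symmetries.} For $\xi\in\kk$, the unique section of $\g_S$ with $\kk$-component $\xi$ is $\zeta_\xi=(\xi,\frac12x\wedge\xi x-\xi z)$. These sections form a space $E$ that evaluates isomorphically onto each $(\g_S)_q$. By uniqueness, $(h,b)\cdot\zeta_\xi=\zeta_{\Ad_h\xi}$, and hence $\zeta_\xi(q)\cdot\zeta_\xi=0$. We compute
\[
(\zeta_\xi)_Q=\widehat{\xi x},\qquad d\zeta_\xi(\hat u)=(0,u\wedge\xi x),\qquad \beta_{\zeta_\xi}(\hat u,\hat v)=-t_x(\xi x,u,v).
\]
The last expression vanishes for $u=v$, by \eqref{Eq:t}. So $E$ is a complete alternating space of horizontal gauge symmetries.

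\emph{Nonexistence.} Suppose that an adapted dynamical gauge transformation exists. By Lemma~\ref{L:3form}, \eqref{Eq:Lambda} has a smooth solution $\Lambda$. Let $\lambda_x(a,u,v)$ be the term linear in $x$ in the Taylor expansion of $\Lambda_{(x,0)}(\hat a,\hat u,\hat v)$ at $x=0$, and put
\[
c(x,a,u,v)=\lambda_x(a,u,v)+t_x(a,u,v).
\]
The terms of degree two in \eqref{Eq:Lambda} give $c(x,\xi x,u,v)=0$ for all $\xi\in\kk$.

We claim that a bilinear form $s$ on $N$ with $s(x,\xi x)=0$ for $\xi=i,j,k$ is symmetric. Polarization gives $s(x,\xi y)=-s(y,\xi x)$, and replacing $y$ by $\xi y$ gives $s(x,y)=s(\xi y,\xi x)$. Applying this with $k$, $j$ and $i$ in turn yields $s(x,y)=s(ijk\,y,ijk\,x)=s(y,x)$.

Thus $c$ is symmetric in its first two arguments and skew-symmetric in its second and third. This forces $c=0$. Hence $t_x=-\lambda_x$ is totally skew-symmetric, which contradicts \eqref{Eq:t} because $F\neq0$.
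\end{proof}

In this example (A) and (B) hold, every $\mu$ is admissible, and the normal subgroup $W$ gives the vertical symmetry condition of \cite{BGTZ}. Condition (C) fails only on the orbit $x=0$. Theorem~\ref{T:model} still stratifies the reduced spaces, and Theorem~\ref{T:MW}$(b)$ applies on the complement of that orbit.

\begin{thebibliography}{99}

\bibitem{AMM} A. Anahory Simoes, J.~C. Marrero, D. Mart\'in de Diego, Radial kinetic nonholonomic trajectories are Riemannian geodesics!, \emph{Anal. Math. Phys.} 11 (2021).

\bibitem{Bal} P. Balseiro, Hamiltonization of solids of revolution through reduction, \emph{J. Nonlinear Sci.} 27 (2017); arXiv:1610.06103.

\bibitem{BF} P. Balseiro, O.~E. Fernandez, Reduction of nonholonomic systems in two stages and Hamiltonization, \emph{Nonlinearity} 28 (2015); arXiv:1409.0456.

\bibitem{BGTZ} P. Balseiro, M.~E. Garcia, C. Tori, M. Zuccalli, Momentum map reduction for nonholonomic systems, arXiv:2207.02251.

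\bibitem{BGN} P. Balseiro, L.~C. Garc\'ia-Naranjo, Gauge transformations, twisted Poisson brackets and Hamiltonization of nonholonomic systems, \emph{Arch. Ration. Mech. Anal.} 205 (2012); arXiv:1104.0880.

\bibitem{BMT} P. Balseiro, D. Machado Tereza, Nonholonomic momentum map reduction and a Chaplygin-type foliation, arXiv:2409.05970.

\bibitem{BY} P. Balseiro, L.~P. Yapu, Conserved quantities and Hamiltonization of nonholonomic systems, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 38 (2021); arXiv:1904.00235.

\bibitem{BGM} L. Bates, H. Graumann, C. MacDonnell, Examples of gauge conservation laws in nonholonomic systems, \emph{Rep. Math. Phys.} 37 (1996).

\bibitem{BL} L. Bates, E. Lerman, Proper group actions and symplectic stratified spaces, \emph{Pacific J. Math.} 181 (1997).

\bibitem{BS} L. Bates, J. \'Sniatycki, Nonholonomic reduction, \emph{Rep. Math. Phys.} 32 (1993).

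\bibitem{BKMM} A.~M. Bloch, P.~S. Krishnaprasad, J.~E. Marsden, R.~M. Murray, Nonholonomic mechanical systems with symmetry, \emph{Arch. Ration. Mech. Anal.} 136 (1996).

\bibitem{CDS} R. Cushman, J.~J. Duistermaat, J. \'Sniatycki, \emph{Geometry of Nonholonomically Constrained Systems}, World Scientific, 2010.

\bibitem{DK} J.~J. Duistermaat, J.~A.~C. Kolk, \emph{Lie Groups}, Springer, 2000.

\bibitem{GNM} L.~C. Garc\'ia-Naranjo, J. Montaldi, Gauge momenta as Casimir functions of nonholonomic systems, \emph{Arch. Ration. Mech. Anal.} 228 (2018); arXiv:1610.05618.

\bibitem{GGK} V.~L. Ginzburg, V. Guillemin, Y. Karshon, Assignments and abstract moment maps, \emph{J. Differential Geom.} 52 (1999); arXiv:math/9904117.

\bibitem{HGN} S. Hochgerner, L.~C. Garc\'ia-Naranjo, $G$-Chaplygin systems with internal symmetries, truncation, and an (almost) symplectic view of Chaplygin's ball, \emph{J. Geom. Mech.} 1 (2009).

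\bibitem{Mal} B. Malgrange, \emph{Ideals of Differentiable Functions}, Oxford University Press, 1966.

\bibitem{SL} R. Sjamaar, E. Lerman, Stratified symplectic spaces and reduction, \emph{Ann. of Math.} 134 (1991).

\end{thebibliography}

\end{document}
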